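# A short proof of accelerated mixing for the No-U-Turn Sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oberdörster bounded the mixing time of the No-U-Turn Sampler (NUTS) on two-scale Gaussian targets from a deterministic start. We give a short proof based on one inequality. After a modification on a rare event, the NUTS kernel is at most $e^\eta$ times the kernel of an explicit Gaussian autoregression, where $\eta$ bounds the energy error. This inequality yields both localization and contraction. The proof needs weaker hypotheses and gives a matching lower bound. It also identifies a non-resonance condition that the exact-flow case of the original statement requires.

## 1. The sampler and the known results

Let $0<m_1\le m_2$, $d=d_1+d_2$ and $\kappa=m_2/m_1$. Write $x=(x^1,x^2)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$. The target and the Hamiltonian are

$$\mu=\mathcal N(0,m_1^{-1}\mathrm{Id}_{d_1})\otimes\mathcal N(0,m_2^{-1}\mathrm{Id}_{d_2}),\qquad H(x,v)=\tfrac12\sum_i m_i|x^i|^2+\tfrac12|v|^2 .$$

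Let $\gamma=\mathcal N(0,\mathrm{Id}_d)$. Fix a step size $h>0$ and an integer $k_{\max}\ge1$. For $t\in h\mathbb Z$, let $(x_t,v_t)$ be the trajectory from $(x,v)$ under one of two flows:

- the exact Hamiltonian flow, in which case we set $\hbar=0$;
- the leapfrog integrator with $h^2m_2\le1$, in which case we set $\hbar=h$.

An integer interval $I$, with end times $t_-=h\min I$ and $t_+=h\max I$, *has a U-turn* if $\min_\pm v_{t_\pm}\cdot(x_{t_+}-x_{t_-})<0$. One step of NUTS [HG], in the form studied in [O], proceeds from $x$ as follows.

1. Draw $v\sim\gamma$ and set $I=\{0\}$.
2. Choose $I'=I\pm|I|$ by a fair coin. If $I'$, or an interval obtained from it by repeated halving, has a U-turn, go to step 4.
3. Replace $I$ by $I\cup I'$. If $I$ has no U-turn and $|I|<2^{k_{\max}}$, return to step 2.
4. Choose $\iota\in I$ with probability proportional to $e^{-H(x_{h\iota},v_{h\iota})}$, and move to $x_{h\iota}$.

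Call this kernel $P$. For a signed measure $\nu$, put $\|\nu\|=\frac12|\nu|(\mathbb R^d)$. Markov kernels do not increase this norm. Define

$$t_{\rm mix}(\varepsilon,x)=\inf\{k:\|\delta_xP^k-\mu\|\le\varepsilon\}.$$

Starting points will lie in the shell

$$D_\alpha=\{x:\ \big|m_i|x^i|^2-d_i\big|\le\alpha_i,\ i=1,2\}.$$

Put $\omega_i=\sqrt{m_i}$ for the exact flow and $\omega_i=\frac2h\arcsin(h\sqrt{m_i}/2)$ for leapfrog. In both cases $\sqrt{m_i}\le\omega_i\le\frac\pi3\sqrt{m_i}$. Define

$$f(t)=\sum_i m_i^{-1/2}d_i\sin(\omega_it),\qquad \mathfrak T=\{h(2^k-1):1\le k\le k_{\max}\}.$$

Let $t_*$ be the first $t\in\mathfrak T$ with $f(t)<0$, or $\max\mathfrak T$ if there is none. Write

$$t_*=h(N-1),\qquad s=\min(1,\sqrt{m_1}\,t_*).$$

The *separation condition* with widths $r_1,r_2$ is

$$r_i\le d_i\quad\text{and}\quad f(t)\notin[-\Delta,\Delta)\ \text{ for all }t\in\mathfrak T\text{ with }t\le t_*, \tag{S}$$

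where $\Delta=\sum_i m_i^{-1/2}(5r_i+\hbar^2m_id_i)$. Smaller widths give a weaker condition. The *accelerated phase* $\mathfrak A$ consists of the targets whose exact-flow function $f$ is nonnegative on $(0,2\pi m_2^{-1/2})$.

Tildes hide polylogarithmic factors in $d_1,d_2,m_1^{-1},m_2,\varepsilon^{-1}$. The main theorem of [O] reads as follows.

> **Theorem A** (as stated by Oberdörster). Let $x\in D_\alpha$ with $\alpha_i=\widetilde O(\sqrt{d_i})$, and assume separation. For leapfrog, assume also $h\le\bar h$, for a suitable $\bar h=\widetilde\Omega(m_2^{-1/2}d^{-1/4}s^2)$. Then
> $$t_{\rm mix}(\varepsilon,x)=\widetilde O(s^{-2}).$$
> In particular, for the exact flow with $\max\mathfrak T=\Omega(m_1^{-1/2})$:
>
> (a) if $\mu\in\mathfrak A$, then $t_{\rm mix}=\widetilde O(1)$;
>
> (b) there are targets $\mu\notin\mathfrak A$ and step sizes with $t_{\rm mix}=\widetilde O(\kappa)$.

In [O], separation is imposed on all of $\mathfrak T$. The widths, written $\max(\alpha_i,r_i)$ there, are chosen in the proof and have order $\widetilde\Theta(s^{-2}\sqrt{d_i})$.

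**Previous proofs.** To my knowledge, the proof in [O] is the only one so far. It extends the analysis of the standard Gaussian by Bou-Rabee and Oberdörster [BO]. After determining the orbit length, it uses five further components:

- a splitting of NUTS into an accept kernel and a reject kernel;
- an exit-time bound for a growing sequence of shells;
- a Wasserstein contraction;
- a Wasserstein-to-total-variation regularization, which requires removing nearly resonant integration times;
- a general mixing theorem for accept/reject chains, imported from earlier work.

Gruffaz et al. [G+] use this framework to compare two index-selection rules. Balasubramanian [B] treats strongly log-concave targets, including two-scale Gaussians, by conductance. His bounds are for warm starts and so do not give Theorem A.

## 2. What is new

Define

$$\sigma=\min\Big\{1,\ (N-1)\min_i\operatorname{dist}(h\sqrt{m_i},\pi\mathbb Z)\Big\}.$$

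**If $h\sqrt{m_2}\le\pi/2$, then $\sigma=s$.** In particular, $\sigma=s$ always holds for leapfrog.

**Theorem 1.** *Let $0<\varepsilon\le\frac12$, $\alpha_1,\alpha_2\ge0$ and $\sigma>0$. Put*

$$\ell=\Big\lceil\frac{20}{\sigma^{2}}\log\frac{36\sqrt d}{\varepsilon}\Big\rceil,\qquad n=\ell\,\Big\lceil\log_2\frac3\varepsilon\Big\rceil,\qquad L=\log\frac{156\,n}{\varepsilon},$$

$$b_i=3\sqrt{d_iL},\qquad r_i=\alpha_i+3b_i .$$

*Assume (S) with these widths, and assume*

$$\eta:=\hbar^2(m_1r_1+m_2r_2)\le\frac1{3n}. \tag{1}$$

*Then every $x\in D_\alpha$ satisfies*

$$\tfrac12\sigma^{-2}<t_{\rm mix}(\varepsilon,x)\le n.$$

The main contribution is the proof of the upper bound in §3. It replaces the five components above by one kernel inequality and a Gaussian computation. In §4 we deduce Theorem A, with three improvements:

- The widths are $\widetilde\Theta(\sqrt{d_i})$ instead of $\widetilde\Theta(s^{-2}\sqrt{d_i})$.
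- The factor $s^2$ in $\bar h$ becomes $s$.
- The mixing bound is sharp up to logarithms, as [O] expected in case (b).

One correction is unavoidable. For the exact flow, Theorem A places no upper bound on $h$, and it is false at resonant step sizes (§5). Theorem 1 allows large $h$ as well. Under its hypotheses, the bound $\widetilde O(s^{-2})$ holds exactly when $\sigma=\widetilde\Omega(s)$.

**Credit.** The idea that concentration fixes the orbit length is from [BO, O], and we reprove what we need. Formula (5) below is Mehler's formula. Apers, Gribling and Szilágyi [AGS] used it, together with the classical rotation form of leapfrog, for HMC with independent random times. The recursion in §3.4 is in the spirit of perturbation theory for Markov chains [RSQ].

**Results used without proof.** We use only three standard facts.

- Leapfrog NUTS preserves its target: $\mu P=\mu$ [D+, BCM]. This is also taken as known in [O].
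- Pinsker's inequality: $\|\nu-\nu'\|^2\le\frac12\mathrm{KL}(\nu\,|\,\nu')$.
- Gaussian tail bounds [W, Ch. 2]: if $Z\sim\mathcal N(0,\mathrm{Id}_p)$, $0\le b\le p$ and $|w|^2\le2p$, then each of the events $\big||Z|^2-p\big|>b$ and $|w\cdot Z|>b$ has probability at most $2e^{-b^2/(8p)}$. For $p=d_i$ and $b=b_i$, this is at most $2e^{-L}$.

## 3. Proof of the upper bound

### 3.1 Both flows are rotations

Put $y^i=\lambda_ix^i$, where $\lambda_i=\sqrt{m_i(1-\hbar^2m_i/4)}$. A leapfrog step maps $(y^i,v^i)$ to

$$\big((1-h^2m_i/2)\,y^i+h\lambda_iv^i,\ \ -h\lambda_iy^i+(1-h^2m_i/2)\,v^i\big).$$

This is a rotation by the angle $h\omega_i$. Hence, for both flows,

$$y_t^i=\cos(\omega_it)\,y^i+\sin(\omega_it)\,v^i,\qquad v_t^i=-\sin(\omega_it)\,y^i+\cos(\omega_it)\,v^i. \tag{2}$$

In these coordinates,

$$H=\tfrac12\big(|y|^2+|v|^2\big)+\sum_i\frac{\hbar^2m_i}{8-2\hbar^2m_i}\,|y^i|^2, \tag{3}$$

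and the first term is conserved. From now on, $P$ and $\mu$ are expressed in the coordinate $y$.

Let $T=h(J-J')$, where $J,J'$ are independent and uniform on $\{0,\dots,N-1\}$. The *reference kernel* $Q$ moves $y$ to $y_T$, with $v\sim\gamma$ and $T$ independent. The *good set* is

$$G=\Big\{(y,v):\ \big||y^i|^2-d_i\big|,\ \big||v^i|^2-d_i\big|,\ |y^i\cdot v^i|\ \le r_i\ \text{ for }i=1,2\Big\}.$$

### 3.2 On the good set, NUTS is dominated by the reference move

**Lemma 2.** *If $(y,v)\in G$, then $\mathbb P(\iota=j\mid y,v)\le e^\eta\,\mathbb P(T=hj)$ for every $j\in\mathbb Z$.*

*Proof.* For $p,q\in\mathbb R^2$, expanding the product gives

$$\big|(p_1y^i+p_2v^i)\cdot(q_1y^i+q_2v^i)-d_i\,p\cdot q\big|\le2r_i|p||q|. \tag{4}$$

By (2), each of $v^i_{t_\pm}\cdot(y^i_{t_+}-y^i_{t_-})$ is such a product, with $|p|=1$, $|q|\le2$ and $p\cdot q=\sin(\omega_i(t_+-t_-))$. Also $1\le\sqrt{m_i}/\lambda_i\le1+\hbar^2m_i/4\le\frac54$. Dividing by $\lambda_i$ and summing over $i$, we obtain

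$$\big|v_{t_\pm}\cdot(x_{t_+}-x_{t_-})-f(t_+-t_-)\big|\le\sum_i\Big[\frac{4r_i}{\lambda_i}+\Big(\frac1{\lambda_i}-\frac1{\sqrt{m_i}}\Big)d_i\Big]\le\Delta .$$

By (S), no interval of size $2,4,\dots,N/2$ has a U-turn, and singletons never have one. If $N<2^{k_{\max}}$, then every interval of size $N$ has a U-turn. So NUTS performs exactly $\log_2N$ doublings, whatever the coins show. The coins are the binary digits of $-\min I$. Thus $I$ has the law of $\{0,\dots,N-1\}-J'$.

By (4) again, $\big||y_t^i|^2-d_i\big|\le2r_i$ for all $t$. By (3), $H$ therefore varies along the trajectory by at most $\sum_i\frac{\hbar^2m_i}6\cdot4r_i\le\eta$. Given $I$, each index is thus chosen with probability at most $e^\eta/N$. Averaging over $I$ proves the claim. ∎

### 3.3 The reference chain is explicit

Let

$$D=\{y:\ \big||y^i|^2-d_i\big|\le\alpha_i+2b_i,\ i=1,2\}.$$

We have $\big||y^i|^2-d_i\big|\le\big|m_i|x^i|^2-d_i\big|+\hbar^2m_id_i$, and (1) gives $\hbar^2m_id_i\le d_i/r_i\le b_i$. Hence $x\in D_{\alpha+b}$ implies $y\in D$. So $D$ contains every allowed starting point, and the tail bound gives $\mu(D^c)\le4e^{-L}$.

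**Lemma 3.** *Let $k\ge0$.*

*(i) For every probability measure $\nu$,*

$$\|\nu Q^k-\gamma\|\le e^{-k\sigma^2/20}\Big(d+\int|y|^2\,d\nu\Big)^{1/2}.$$

*(ii) If $y\in D$ and $(Y,V)\sim\delta_yQ^k\otimes\gamma$, then $\mathbb E|Y|^2\le2d$ and $\mathbb P((Y,V)\notin G)\le16e^{-L}$.*

*Proof.* Condition on the integration times $T_1,\dots,T_k$. By (2) and induction, the state after $k$ steps from $y$ has the law of $Y$, where

$$Y^i=c_iy^i+\sqrt{1-c_i^2}\,Z^i,\qquad c_i=\prod_{j=1}^k\cos(\omega_iT_j), \tag{5}$$

and $Z\sim\gamma$ is independent of the times.

(i) Put $\theta_i=\operatorname{dist}(h\omega_i,\pi\mathbb Z)$, so that $\sigma/N\le\theta_i\le\pi/2$. The binary digits of $J$ are independent, so

$$\mathbb E\cos^2(\omega_iT)=\tfrac12+\tfrac12\big|\mathbb E\,e^{2\sqrt{-1}\,\theta_iJ}\big|^2=\tfrac12+\tfrac12\prod_{0\le j<\log_2N}\cos^2(2^j\theta_i).$$

Among the angles $2^j\theta_i$ in this product, take the largest that is at most $\pi/2$. It is at least $\min(N\theta_i/2,\pi/4)\ge\sigma/2$. Therefore

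$$\mathbb E\cos^2(\omega_iT)\le1-\tfrac12\sin^2(\sigma/2)\le1-\sigma^2/10,\qquad\text{and so}\qquad\mathbb E\,c_i^2\le e^{-k\sigma^2/10}.$$

Put $W=\sum_ic_i^2(|y^i|^2+d_i)$. If both $c_i^2\le\frac12$, the conditional law of $Y$ has relative entropy

$$\tfrac12\sum_i\Big[c_i^2|y^i|^2-d_i\big(c_i^2+\log(1-c_i^2)\big)\Big]\le\tfrac12W$$

with respect to $\gamma$. By Pinsker's inequality, its distance from $\gamma$ is at most $\sqrt W$. If some $c_i^2>\frac12$, the same bound is trivial, because $d_i\ge r_i\ge2$ gives $W\ge1$. Average over the times and over $y\sim\nu$, and use $\mathbb E\sqrt W\le\sqrt{\mathbb EW}$.

(ii) By (5),

$$|Y^i|^2-d_i=c_i^2\big(|y^i|^2-d_i\big)+(1-c_i^2)\big(|Z^i|^2-d_i\big)+2c_i\sqrt{1-c_i^2}\;y^i\cdot Z^i .$$

Since $|y^i|^2\le2d_i$, taking expectations gives $\mathbb E|Y|^2\le2d$.

Outside an event of probability $4e^{-L}$, both $\big||Z^i|^2-d_i\big|$ and $|y^i\cdot Z^i|$ are at most $b_i$. Then $\big||Y^i|^2-d_i\big|\le\alpha_i+3b_i=r_i$, and in particular $|Y^i|^2\le2d_i$. Given such a $Y^i$, both $\big||V^i|^2-d_i\big|$ and $|Y^i\cdot V^i|$ are at most $b_i$, except with probability $4e^{-L}$. Sum over the two blocks. ∎

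### 3.4 Domination implies mixing

Define a kernel $M$ as follows. From $y$, draw $v\sim\gamma$. If $(y,v)\in G$, make the NUTS move. Otherwise move to $y_T$, with an independent $T$.

Lemma 2 gives $M(y,\cdot)\le e^\eta Q(y,\cdot)$ for every $y\in\mathbb R^d$. Since $e^{n\eta}\le e^{1/3}<\frac32$,

$$\boxed{\,M^k\le\tfrac32\,Q^k\quad\text{for all }k\le n.\,} \tag{6}$$

We use this inequality twice.

**Localization.** Run the $P$-chain and the $M$-chain from $y\in D$ with the same randomness. They agree until the position and fresh velocity of the $M$-chain fall outside $G$. By (6) and Lemma 3(ii), this has probability at most $24e^{-L}$ at each step. Hence

$$\|\delta_yP^k-\delta_yM^k\|\le24ne^{-L}\qquad(y\in D,\ k\le n). \tag{7}$$

For the exact flow we are already done. There $\eta=0$, so $M=Q$, and $\mu=\gamma$. Thus (7) and Lemma 3(i) give

$$\|\delta_yP^n-\mu\|\le24ne^{-L}+\sqrt{3d}\,e^{-n\sigma^2/20}\le\varepsilon.$$

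**Contraction.** By (6), $R=3Q^\ell-2M^\ell$ is nonnegative. It has total mass one, so it is a Markov kernel, and

$$M^\ell=\tfrac32Q^\ell-\tfrac12R .$$

Fix $y,y'\in D$ and put $\nu_k=\delta_yM^k-\delta_{y'}M^k$. For $k\le n$, both $\delta_yM^k$ and $\delta_{y'}M^k$ have second moment at most $3d$, by (6) and Lemma 3(ii). Applying Lemma 3(i) to each gives

$$\|\nu_kQ^\ell\|\le4\sqrt d\,e^{-\ell\sigma^2/20}\le\varepsilon/9.$$

Therefore

$$\|\nu_{k+\ell}\|\le\tfrac32\|\nu_kQ^\ell\|+\tfrac12\|\nu_kR\|\le\frac\varepsilon6+\tfrac12\|\nu_k\| .$$

Iterating from $\|\nu_0\|\le1$ yields $\|\nu_n\|\le2^{-n/\ell}+\varepsilon/3\le2\varepsilon/3$. Finally, by $\mu P=\mu$ and (7),

$$\|\delta_yP^n-\mu\|\le\mu(D^c)+\sup_{y'\in D}\|\delta_yP^n-\delta_{y'}P^n\|\le4e^{-L}+48ne^{-L}+\frac{2\varepsilon}3\le\varepsilon .$$

This proves the upper bound in Theorem 1. ∎

## 4. Deduction of Theorem A

We may assume $\varepsilon\le\frac12$. Let $\alpha_i=\widetilde O(\sqrt{d_i})$ and $\sigma=\widetilde\Omega(s)$. The latter is automatic for leapfrog, and for the exact flow with $h\sqrt{m_2}\le\pi/2$.

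**The mixing bound.** By definition, $n=\widetilde O(s^{-2})$. Condition (S) at $t=h$, with any widths $r_i\ge1$, gives

$$5m_1^{-1/2}\le\Delta\le|f(h)|\le\tfrac\pi3hd.$$

Hence $s\ge1/d$, so $L=\widetilde O(1)$ and the widths in Theorem 1 are $\widetilde\Theta(\sqrt{d_i})$. Condition (1) is vacuous for the exact flow. For leapfrog it reads

$$h\le\bar h:=\big(3n(m_1r_1+m_2r_2)\big)^{-1/2}=\widetilde\Omega\big(m_2^{-1/2}d^{-1/4}s\big).$$

Since $s\ge s^2$, Theorem 1 gives the asserted bound $t_{\rm mix}=\widetilde O(s^{-2})$.

**Part (a).** Let $\mu\in\mathfrak A$ and $0\le t\le\frac\pi2m_1^{-1/2}$. Let $t'$ be the remainder of $t$ modulo $2\pi m_2^{-1/2}$. Passing from $t$ to $t'$ leaves the second sine in $f$ unchanged and does not increase the first. So $f(t)\ge f(t')\ge0$. It follows that

$$t_*\ge\min\big(\tfrac\pi2m_1^{-1/2},\max\mathfrak T\big).$$

Thus $s=\Omega(1)$ and $t_{\rm mix}=\widetilde O(1)$.

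**Part (b).** Take $m_1=1/\kappa$, $m_2=1$, $d_2=10d_1$, $h=\frac23$ and any $k_{\max}\ge3$. Then

$$f(t)=d_1\big(\sqrt\kappa\sin(t/\sqrt\kappa)+10\sin t\big).$$

At the first three points of $\mathfrak T$,

$$f(\tfrac23)>6d_1,\qquad f(2)>9d_1,\qquad f(\tfrac{14}3)\le\big(\tfrac{14}3+10\sin\tfrac{14}3\big)d_1<-5d_1 .$$

So $\mu\notin\mathfrak A$, $t_*=\frac{14}3$ and $\sigma=s=\Theta(\kappa^{-1/2})$. Condition (S) holds once $\sqrt\kappa\,r_1+r_2\le d_1$, which is true for all large $d_1$. Theorem 1 then gives $t_{\rm mix}=\widetilde O(\kappa)$, and its lower bound gives $t_{\rm mix}=\Omega(\kappa)$. ∎

## 5. Sharpness and resonance

This section is not needed for the upper bounds.

**Proof of the lower bound in Theorem 1.** Let $y\in D$ and $k\le\frac12\sigma^{-2}$. We show that $\|\delta_yP^k-\mu\|>\frac12$. This is clear for $k=0$, so we may assume $\sigma<1$.

Let $i$ attain the minimum in the definition of $\sigma$. Then $|\sin(\omega_iT)|\le(N-1)\theta_i\le\frac\pi3\sigma$ for every value of $T$. So in (5),

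$$c_i^2\ge1-k\pi^2\sigma^2/9\ge\tfrac14 .$$

Since $d_i\ge r_i\ge3b_i$, we have $b_i^2=9d_iL\ge27b_iL$. Hence

$$|y^i|^2\ge d_i-\alpha_i-2b_i\ge b_i\ge27L\ge100.$$

Put $u=y^i/|y^i|$ and $A=\{z:|u\cdot z^i|\le2\}$. Under $\mu$, the variable $u\cdot z^i$ is a centered Gaussian of variance at most one, so $\mu(A)>0.95$.

In (5), conditionally on the times, $u\cdot Y^i$ is a Gaussian of variance at most one whose mean has absolute value at least $5$. So $Q^k(y,A)<0.01$. By (6) and (7),

$$P^k(y,A)<0.015+24ne^{-L}<0.1.$$

The set $A$ therefore witnesses a distance greater than $\frac12$. ∎

**The exact-flow case of Theorem A needs non-resonance.** Take $m_1=1$, $m_2=\pi^2$, $d_1=d_2$, $h=1$ and $k_{\max}=3$. The function

$$f(t)=d_1\big(\sin t+\pi^{-1}\sin\pi t\big)$$

is nonnegative on $(0,2)$, so $\mu\in\mathfrak A$. On $\mathfrak T=\{1,3,7\}$ we have $f(t)=d_1\sin t>0.14\,d_1$. Thus $s=1$, and for large $d_1$ separation holds on all of $\mathfrak T$ with any widths $r_i=o(d_i)$.

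By (2), however, every move multiplies the second block by $\pm1$. The chain stays at total variation distance $1$ from $\mu$ forever. Here $\sigma=0$. So for unrestricted $h$, the parameter $s$ must be replaced by $\sigma$, as in Theorem 1.
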